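\documentclass[a4paper,11pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{quest}[theo]{Question}
\newtheorem{defi}[theo]{Definition}

\def\DB{\mathrm{D^{b}}}
\def\OO{\mathcal{O}}
\def\Hom{\operatorname{Hom}}
\def\rk{\operatorname{rk}}
\def\HT{\mathrm{HT}}
\def\HH{\mathrm{HH}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\T{\mathscr{T}}
\def\A{\mathscr{A}}
\def\G{\mathscr{G}}
\def\U{\mathfrak{T}}
\def\ct{\mathbin{\lrcorner}}

\title{\sc Calabi--Yau categories with several homological units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abuaf attached a graded algebra, the homological unit, to an admissible subcategory of a derived category, and asked whether it depends on the embedding. We show that it does, already for simply connected Calabi--Yau fourfolds. The algebra $H^\bullet(V,\OO_V)$ of any simply connected projective manifold $V$ with trivial canonical bundle is a homological unit of a Calabi--Yau variety with no holomorphic forms of intermediate degree. In particular, the derived category of a strict Calabi--Yau variety can be a hyper-K\"ahler category. For varieties with trivial canonical bundle, we prove that independence holds in dimension at most three. We also give examples where the unit splits off the endomorphism algebra of every non-zero object.
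\end{abstract}

\section{Introduction}

Let $X$ be a smooth projective complex variety. The algebra $H^\bullet(X,\OO_X)$ acts naturally on the objects of $\DB(X)$. The action is faithful on objects of non-zero rank, and on a line bundle it gives all the graded endomorphisms. Abuaf \cite{Abu17} turned these properties into a definition. An admissible subcategory $\T\subset\DB(Z)$ inherits a rank function from $Z$, and its \emph{homological unit} is the largest graded algebra which acts naturally on $\T$ and faithfully on objects of non-zero rank. An object is \emph{unitary} if its graded endomorphism algebra is the unit. The basic problem raised in \cite[\S 2]{Abu17} is the following.

\begin{quest}\label{question}
Is the homological unit of $\T$ independent of the embedding?
\end{quest}

For an equivalence $\DB(X)\simeq\DB(Z)$, this asks whether $H^\bullet(X,\OO_X)\simeq H^\bullet(Z,\OO_Z)$. That case is closely tied to the conjectural derived invariance of Hodge numbers, and all the results about it are positive. Popa and Schnell \cite{PS11} proved the invariance of $h^{0,1}$. Abuaf proved that of the whole algebra in dimension at most four \cite{Abu17}, and recently that of $h^{0,2}$ in every dimension \cite{Abu26b}. Caucci and Pareschi \cite{CP19} obtained all the $h^{0,p}$ for varieties of maximal Albanese dimension. For the other Hodge numbers, see \cite{Ant26,Abu26a,Abu26b}.

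\bigskip

General embeddings matter most when $\T$ is a Calabi--Yau category, where the unit is meant to play the role of the holonomy group. For instance, a \emph{hyper-K\"ahler category} in the sense of \cite{AbuHK} has Serre functor $[2m]$ and unit $\CC[t]/(t^{m+1})$, with $t$ in degree $2$. At the other extreme is the algebra
\[
\mathbb S_n=\CC[s]/(s^2),\qquad \deg s=n.
\]
We call a smooth projective $n$-fold $X$ \emph{Calabi--Yau} if $\omega_X\simeq\OO_X$ and $H^\bullet(X,\OO_X)\simeq\mathbb S_n$, and \emph{strict} if it is moreover simply connected. Our main result answers Question \ref{question} in the negative. Every simply connected Beauville--Bogomolov type can be imitated by a Calabi--Yau variety.

\begin{theo}\label{main}
Let $V$ be a simply connected smooth projective variety of dimension $n>0$ with trivial canonical bundle. There are a Calabi--Yau $n$-fold $X$, a smooth projective rational variety $Z$ and an admissible embedding $\DB(X)\subset\DB(Z)$ whose homological unit is $H^\bullet(V,\OO_V)$. This embedding has a unitary object of non-zero rank.

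If $V$ is hyper-K\"ahler of dimension $2m\geq4$, one can take for $X$ the universal cover of the Hilbert scheme of $m$ points on any Enriques surface containing two disjoint smooth rational curves.
\end{theo}

\begin{cor}\label{maincor}
\begin{enumerate}
\item In every even dimension at least $4$, there is a strict Calabi--Yau variety whose derived category is a hyper-K\"ahler category for a suitable embedding.
\item For every $k$, there is a simply connected smooth projective variety with trivial canonical bundle whose derived category has more than $k$ pairwise non-isomorphic homological units. Each comes from an embedding with a unitary object of non-zero rank.
\end{enumerate}
\end{cor}

Among varieties with trivial canonical bundle, dimension four is the first in which this can happen. That is the last assertion of our second theorem. Its first assertion answers another question of \cite[\S2]{Abu17}, which asks for non-trivial examples where the unit splits off regardless of the rank.

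\begin{theo}\label{positive}
\begin{enumerate}
\item Let $\T$ be an admissible subcategory of the derived category of a smooth projective variety, with Serre functor $[n]$, $n\geq1$. Then $\mathbb S_n$ has a natural action on $\T$ which is faithful on every non-zero object.
\item Let $X$ be smooth and projective with $\omega_X\simeq\OO_X$. Then $H^\bullet(X,\OO_X)$ has a natural action on $\DB(X)$ which is faithful on every non-zero coherent sheaf.
\item Assume moreover that the algebra of Hodge classes of $X$ is generated by divisors, as it is when $\dim X\leq3$. Let $\DB(X)\subset\DB(Z)$ be an admissible embedding, with $Z$ smooth and projective, on which the rank is not identically zero. Then its homological unit is $H^\bullet(X,\OO_X)$.
\end{enumerate}
\end{theo}

We do not settle the case of equivalences. The embeddings of Theorem \ref{main} are not essentially surjective, so they give no counterexample to the derived invariance of $H^\bullet(X,\OO_X)$ or of the Hodge numbers.

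\bigskip

The proof of Theorem \ref{main} has two ingredients. First, every linear form $\chi(W,-)$ on $K_0(X)$ is proportional to the rank function of some embedding. Second, we find subalgebras of Hochschild cohomology which satisfy Poincar\'e duality and whose top class is detected by algebraic cycles. In the hyper-K\"ahler case the subalgebra is generated by a single Kodaira--Spencer class. That class comes from an isotropic \emph{complex} combination of rational curves on a K3 surface.

\section{Rank functions and Hochschild classes}

Varieties are connected and defined over $\CC$, and functors are $\CC$-linear and derived. We write $\Hom^\bullet(F,F')=\bigoplus_k\Hom(F,F'[k])$, and $\chi(F,F')$ for its Euler characteristic.

A \emph{natural action} of a graded algebra $\U$ on a triangulated category $\T$ is a family of graded algebra morphisms $\U\to\Hom^\bullet(F,F)$, $a\mapsto a_F$, such that
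\[
f[k]\circ a_F=a_{F'}\circ f\qquad\text{for all } a\in\U^k \text{ and } f:F\to F'.
\]
It is \emph{faithful on $F$} if $a\mapsto a_F$ is injective. This map then splits as a map of graded vector spaces.

\begin{defi}[\cite{Abu17}]
Let $Z$ be smooth and projective, and let $\T\subset\DB(Z)$ be admissible. A homological unit for this embedding is a graded algebra which is maximal among those having a natural action on $\T$ that is faithful on all objects of non-zero rank.
\end{defi}

Suppose that $\U$ has such an action, and that $\U\to\Hom^\bullet(E,E)$ is bijective for some $E$ of non-zero rank. Any other algebra with such an action then embeds in $\Hom^\bullet(E,E)=\U$. Hence $\U$ is the homological unit, it is unique up to isomorphism, and $E$ is unitary. All the units in this paper are of this kind.

\bigskip

We first show that there are many rank functions. The construction combines Orlov's blow-up formula \cite{Orl92} with a mutation \cite{Bon89}.

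\begin{prop}\label{ranks}
Let $X$ be smooth and projective, and let $W\in K_0(X)$. There are a smooth projective rational variety $Z$, an integer $c\neq0$ and a fully faithful exact functor $\Phi:\DB(X)\to\DB(Z)$ with admissible image such that
\[
\rk\Phi(F)=c\,\chi(W,F)\qquad\text{for all }F\in\DB(X).
\]
\end{prop}

\begin{proof}
Write $W=[Q_1]-[Q_2]$ with $Q_1,Q_2$ vector bundles. Embed $Q_2$ as a proper subbundle of $L^{\oplus e}$, for some line bundle $L$ and some $e$. Then
\[
W=[Q]-e[L],\qquad Q=Q_1\oplus (L^{\oplus e}/Q_2),
\]
and $Q$ has rank $r\geq1$. We may precompose $\Phi$ with the twist by a line bundle, so we may assume that $Q$ is globally generated and $L$ is very ample. We obtain an embedding $X\subset\mathrm{Gr}\times\PP^a$, where $\mathrm{Gr}$ is a Grassmannian of positive dimension. Its universal quotient bundle $\mathscr Q$ restricts to $Q$, and $\OO_{\PP^a}(1)$ restricts to $L$.

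Put $N=re+1$ and
\[
P=\mathrm{Gr}\times\PP^a\times\PP^N\times\PP^1\times\PP^1 .
\]
Embed $X$ in $P$ using constant maps to the last three factors; its codimension is at least two. On $P$ consider the bundles
\[
\G_0=\mathscr Q(0,0,1,0),\qquad \G_1=\OO(1,0,0,1),\qquad \G_2=\OO(1,1,0,1),
\]
where the twists refer to the four projective spaces. They are exceptional, and they restrict on $X$ to $Q$, $L$ and $L$. The bundles $\OO(1,-1)$ and $\OO(-1,1)$ on $\PP^1\times\PP^1$ are acyclic, so $\G_0$ is orthogonal on both sides to $\G_1$ and $\G_2$. Furthermore
\[
\Hom^\bullet(\G_2,\G_1)=0,\qquad \Hom^\bullet(\G_1,\G_2)=\CC^{N+1}\ \text{ in degree }0.
\]

Let $\pi:Z\to P$ be the blow-up of $X$. Denote by $j:D\to Z$ the exceptional divisor and by $p:D\to X$ its projection. The functors $\pi^*$ and $\Psi=j_*p^*$ are fully faithful \cite{Orl92}. Since $p_*\OO_D=\OO_X$ and $p_*\OO_D(D)=0$, adjunction gives
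\begin{equation}\label{adj}
\Hom^\bullet(\pi^*\G_i,\Psi F)=\Hom^\bullet(\G_i|_X,F),\qquad \Hom^\bullet(\Psi F,\pi^*\G_i)=0.
\end{equation}
Let $\A$ be the admissible subcategory generated by the exceptional collection $\pi^*\G_0,\pi^*\G_1,\pi^*\G_2$. By \eqref{adj}, $\Psi$ takes values in ${}^\perp\A$. We define $\Phi$ as $\Psi$ followed by the left mutation ${}^\perp\A\xrightarrow{\sim}\A^\perp$. It is fully faithful, and its image is admissible because $X$ is smooth and projective.

For each $F$ there is an exact triangle
\[
A_F\to\Psi F\to\Phi F,\qquad A_F\in\A,\quad \Phi F\in\A^\perp.
\]
Write $[A_F]=\sum a_i[\pi^*\G_i]$. Applying $\chi(\pi^*\G_i,-)$ for $i=0,1,2$ and using \eqref{adj}, we find
\[
a_0=\chi(Q,F),\qquad a_1+(N+1)a_2=\chi(L,F),\qquad a_2=\chi(L,F).
\]
As $\Psi F$ has rank zero,
\[
\rk\Phi(F)=-(ra_0+a_1+a_2)=-r\chi(Q,F)+(N-1)\chi(L,F)=-r\,\chi(W,F).\qedhere
\]
\end{proof}

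Natural actions are supplied by Hochschild cohomology. For a smooth projective variety $M$, put
\[
\HT^k(M)=\bigoplus_{p+q=k}H^q(M,\wedge^pT_M),\qquad v(F)=\mathrm{ch}(F)\sqrt{\mathrm{td}(M)}.
\]
The algebra $\HT^\bullet(M)$ acts on $\bigoplus H^q(M,\Omega^p_M)$ by contraction, written $\ct$. By \cite[Theorem 1.4]{CRV12}, the Todd-twisted Hochschild--Kostant--Rosenberg maps identify this algebra and this module with $\HH^\bullet(M)$ and $\HH_\bullet(M)$. They commute with automorphisms of $M$, and they send the Hochschild class of an object $F$ to $v(F)$ \cite{Cal05}. In particular, $\HT^\bullet(M)$ acts naturally on $\DB(M)$.

A \emph{Poincar\'e algebra of degree $n$} is a finite-dimensional graded-commutative algebra $\U=\bigoplus_{k=0}^n\U^k$ with $\U^0=\CC$ and $\U^n=\CC s$, such that the pairings $\U^k\times\U^{n-k}\to\U^n$ are perfect. We call $s$ a \emph{top class}. It lies in every non-zero graded ideal.

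\begin{lem}\label{faithful}
Let $\U\subset\HT^\bullet(M)$ be a Poincar\'e subalgebra with top class $s$. If $s\ct v(F)\neq0$, then $\U$ acts faithfully on $F$.
\end{lem}

\begin{proof}
The kernel of $\U\to\Hom^\bullet(F,F)$ is a graded ideal, so it suffices to show that $s_F\neq0$. By Serre duality on $M\times M$, the space $\HH_\bullet(M)$ is dual to $\Hom^\bullet(\OO_\Delta,\Delta_*\omega_M[\dim M])$. The Hochschild class $[F]$ is characterized by $\langle\nu,[F]\rangle=\mathrm{Tr}(\nu_F)$, where $\mathrm{Tr}$ is the Serre trace \cite{Cal03,Cal05}. Hence
\[
\langle\nu,s\cdot[F]\rangle=\pm\langle\nu\circ s,[F]\rangle=\pm\mathrm{Tr}(\nu_F\circ s_F)
\]
for all $\nu$. If $s_F=0$, then $s\cdot[F]=0$, that is, $s\ct v(F)=0$.
\end{proof}

Now let $M$ have dimension $n$ and a nowhere vanishing holomorphic $n$-form $\Omega$. Contraction with $\Omega$ is an isomorphism $H^q(M,\wedge^pT_M)\simeq H^q(M,\Omega_M^{n-p})$.

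\begin{defi}\label{marking}
A marking of $M$ is a pair $(\U,E)$, where $\U\subset\HT^\bullet(M)$ is a Poincar\'e subalgebra of degree $n$ and $E$ is a coherent sheaf, such that:
\begin{enumerate}
\item the top class $s$ lies in one summand $H^{n-p}(M,\wedge^pT_M)$, and $s\ct\Omega$ is a complex linear combination of classes of algebraic cycles;
\item the linear form $\delta(F)=\int_M(s\ct\Omega)\cup v(F)$ does not vanish on $E$;
\item $\dim\Hom^\bullet(E,E)\leq\dim\U$.
\end{enumerate}
\end{defi}

For example, $(H^\bullet(M,\OO_M),\OO_M)$ is a marking when $M$ is Calabi--Yau. By the K\"unneth formula, markings $(\U_i,E_i)$ of varieties $M_i$ give a marking $(\bigotimes\U_i,\boxtimes E_i)$ of their product. Indeed, the value of $\delta$ on $\boxtimes E_i$ is $\pm\prod\delta_i(E_i)$.

\begin{prop}\label{criterion}
Let $(\U,E)$ be a marking of $M$. Let $G$ be a finite group acting on $M$ and fixing $\Omega$ and every element of $\U$. Assume that $E$ and $g^*E$ have disjoint supports for all $g\neq1$, and that $\DB(\mathrm{Coh}^G(M))\simeq\DB(X)$ for a smooth projective variety $X$.

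Then there is an admissible embedding $\DB(X)\subset\DB(Z)$, with $Z$ smooth, projective and rational, whose homological unit is $\U$ and which has a unitary object of non-zero rank.
\end{prop}

\begin{proof}
Put $\T=\DB(\mathrm{Coh}^G(M))$. Morphisms in $\T$ are the $G$-invariant morphisms between the underlying objects of $\DB(M)$. Let $a\in\U$ and $F\in\T$. Since $a$ is invariant, $g^*(a_F)=a_{g^*F}$. Naturality, applied to the linearization $F\simeq g^*F$, then shows that $a_F$ is invariant. So $\U$ acts naturally on $\T$.

For $w\in H^p(M,\Omega^p_M)$ we have $\Omega\cup(s\ct w)=\pm(s\ct\Omega)\cup w$, by the corresponding identity in the exterior algebra. Thus $\delta(F)\neq0$ implies $s\ct v(F)\neq0$. By Lemma \ref{faithful}, the action is faithful on every $F\in\T$ with $\delta(F)\neq0$.

The form $\delta$ has complex values, so we replace it by a rational one. Choose a $\QQ$-linear map $\ell:\CC\to\QQ$ with $\ell(\delta(E))\neq0$. Write $s\ct\Omega=\sum c_i\gamma_i$ with $c_i\in\CC$ and $\gamma_i$ cycle classes, and put $\gamma=\sum\ell(c_i)\gamma_i$. Then $\ell(\delta(F))=\int_M\gamma\cup v(F)$ for all $F$. Chern characters span the rational algebraic cohomology, so there are $W_0\in K_0(M)$ and an integer $b\neq0$ with $v(W_0^\vee)=b\gamma$. Let $W\in K_0(\T)=K_0(X)$ be the class induced from $W_0$. Adjunction and Riemann--Roch give
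\[
\chi_\T(W,F)=\chi_M(W_0,F)=b\,\ell(\delta(F))\qquad\text{for }F\in\T.
\]
By Proposition \ref{ranks}, there is an embedding $\T\subset\DB(Z)$ whose rank function is a non-zero multiple of $\ell\circ\delta$. Objects of non-zero rank have $\delta\neq0$, so $\U$ acts faithfully on them.

It remains to find a unitary object. Let $\widetilde E=\bigoplus_{g\in G}g^*E$, with its natural linearization. Since $s\ct\Omega$ is $G$-invariant, $\delta(\widetilde E)=|G|\,\delta(E)$. So $\widetilde E$ has non-zero rank. By adjunction and the hypothesis on supports,
\[
\Hom^\bullet_\T(\widetilde E,\widetilde E)=\bigoplus_{g\in G}\Hom^\bullet(E,g^*E)=\Hom^\bullet(E,E).
\]
This space has dimension at most $\dim\U$. The injection $\U\to\Hom_\T^\bullet(\widetilde E,\widetilde E)$ is therefore bijective.
\end{proof}

\section{Construction of the examples}

We construct one marked Calabi--Yau variety for each kind of simply connected Beauville--Bogomolov factor. Each carries an involution, which will serve to assemble them.

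\begin{defi}
A block of type $\U$ is a Calabi--Yau variety $X$ with a marking $(\U,E)$ and an involution $\iota$ such that:
\begin{enumerate}
\item $\iota^*\Omega=-\Omega$, and the fixed locus of $\iota$ is empty or a smooth divisor;
\item $\iota$ fixes every element of $\U$, and $E$ and $\iota^*E$ have disjoint supports.
\end{enumerate}
\end{defi}

\begin{prop}\label{enriques}
Let $Y$ be an Enriques surface containing two disjoint smooth rational curves $C$ and $C'$, and let $m\geq1$. The universal cover $X$ of the Hilbert scheme $Y^{[m]}$ is a block of type $\CC[t]/(t^{m+1})$, with $\deg t=2$.
\end{prop}

Such surfaces exist. On the Kummer surface of a product of two elliptic curves, take the involution induced by $(x,y)\mapsto(-x+x_0,\,y+y_0)$, where $x_0$ and $y_0$ have order two. It has no fixed point, and the sixteen exceptional curves give eight disjoint smooth rational curves on the quotient.

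\begin{proof}
\emph{1. The variety.} Let $S\to Y$ be the K3 cover, $\epsilon$ its involution and $\sigma$ a non-zero holomorphic $2$-form, so that $\epsilon^*\sigma=-\sigma$. The group $\Gamma=(\ZZ/2)^m\rtimes\mathfrak S_m$ acts on $S^m$ with quotient the symmetric product $Y^{(m)}$. Let $\Gamma_0$ be the subgroup of index two whose elements involve $\epsilon$ an even number of times. As $\epsilon$ acts freely, every stabilizer in $\Gamma$ is conjugate to a subgroup of $\mathfrak S_m$, and so lies in $\Gamma_0$. Hence $S^m/\Gamma_0\to Y^{(m)}$ is an \'etale double cover. Set
\[
X=Y^{[m]}\times_{Y^{(m)}}S^m/\Gamma_0 .
\]
This is a connected \'etale double cover of $Y^{[m]}$, with a birational morphism $u:X\to S^m/\Gamma_0$. For $m=1$ it is $S$. For $m\geq2$, Oguiso and Schr\"oer \cite[Theorem 3.1]{OS11} proved that $\pi_1(Y^{[m]})=\ZZ/2$ and that the universal cover, which is therefore $X$, is a strict Calabi--Yau variety. Let $\iota$ be the covering involution, which has no fixed point.

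Pull-back gives an injective morphism of Hodge structures
\[
u^*:H^\bullet(S^m,\CC)^{\Gamma_0}\longrightarrow H^\bullet(X,\CC).
\]
Up to the factor $|\Gamma_0|$, it is induced by the closure of the graph of the rational map $S^m\dashrightarrow X$. So it preserves algebraic classes. If $\alpha\in H^2(S,\CC)$ is anti-invariant under $\epsilon$, then $\alpha^{\otimes m}$ is $\Gamma_0$-invariant and $u^*(\alpha^{\otimes m})$ is anti-invariant under $\iota$. We take $\Omega=u^*(\sigma^{\otimes m})$.

\medskip
\emph{2. The algebra.} The preimages of $C$ and $C'$ in $S$ consist of four disjoint $(-2)$-curves $C_\pm$ and $C'_\pm$. The class
\[
\eta=[C_+]-[C_-]+\sqrt{-1}\,\bigl([C'_+]-[C'_-]\bigr)\in H^{1,1}(S)
\]
satisfies
\[
\epsilon^*\eta=-\eta,\qquad \eta^2=-4+4=0,\qquad \eta\cdot C_+=-2 .
\]
Define $\theta\in H^1(S,T_S)$ by $\theta\ct\sigma=\eta$. It is $\epsilon$-invariant, so it lies in $H^1(Y,T_Y)$. The class $\theta\ct\eta\in H^{0,2}(S)$ is zero, because its product with $\sigma$ is $\pm\eta^2$.

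Since $H^2(Y,T_Y)=0$, there is a deformation of $Y$ over a disc with Kodaira--Spencer class $\theta$. The construction of Step 1 applies to this family and deforms $X$, $\iota$ and $u$. Let $t\in H^1(X,T_X)$ be the resulting Kodaira--Spencer class. It is $\iota$-invariant because $\iota$ deforms. Over the disc, $u^*$ is a morphism of variations of Hodge structure. By Griffiths' formula for the derivative of the period map,
\[
t\ct u^*(w)=u^*(\Theta w),\qquad\text{where }\ \Theta=\sum_{i=1}^m1\otimes\cdots\otimes(\theta\ct-)\otimes\cdots\otimes1
\]
has the contraction in the $i$-th place. We have $\Theta^m(\sigma^{\otimes m})=m!\,\eta^{\otimes m}$ and $\Theta^{m+1}(\sigma^{\otimes m})=0$. Hence
\begin{equation}\label{top}
t^m\ct\Omega=\pm\, m!\,u^*(\eta^{\otimes m})\neq0,\qquad t^{m+1}\ct\Omega=0 .
\end{equation}
Contraction with $\Omega$ is injective, so $t$ generates a subalgebra $\U\simeq\CC[t]/(t^{m+1})$ of $\HT^\bullet(X)$. Its top class is $s=t^m\in H^m(X,\wedge^mT_X)$. By \eqref{top}, $s\ct\Omega$ is a complex combination of algebraic classes.

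\medskip
\emph{3. The sheaf.} The subvariety $C^{[m]}\simeq\PP^m$ of $Y^{[m]}$ lifts to a subvariety $\Pi\subset X$ through the map
\[
C^{[m]}\simeq C_+^m/\mathfrak S_m\longrightarrow S^m/\Gamma_0 .
\]
The cover is \'etale, so $\Pi\cap\iota(\Pi)=\emptyset$. Put $E=\OO_\Pi$. The component of $v(E)$ of degree $2m$ is $[\Pi]$, and $C_+^m\to\Pi$ has degree $m!$. Therefore \eqref{top} gives
\[
\delta(E)=\pm\,m!\int_\Pi u^*(\eta^{\otimes m})=\pm(\eta\cdot C_+)^m=\pm2^m\neq0 .
\]
An analytic neighbourhood of $\Pi$ in $X$ is isomorphic to one of $C_+^{[m]}$ in the symplectic variety $S^{[m]}$. A projective space of half the dimension in a symplectic variety is Lagrangian, so the normal bundle of $\Pi$ is $\Omega^1_\Pi$. The local-to-global spectral sequence gives
\[
\dim\Hom^\bullet(E,E)\leq\sum_{p,q}\dim H^q(\Pi,\Omega^p_\Pi)=m+1=\dim\U .
\]
Thus $(\U,E)$ is a marking, and $X$ is a block.
\end{proof}

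The sheaf $\OO_\Pi$ is a $\PP^m$-object in the sense of Huybrechts and Thomas. The action of Kodaira--Spencer classes on such objects, on hyper-K\"ahler varieties, already plays a role in \cite{HT06}.

\begin{prop}\label{double}
For every $k\geq3$ there is a block of type $\mathbb S_k$.
\end{prop}

\begin{proof}
Let $Y=\PP(\OO\oplus\OO(k))$ over $\PP^{k-1}$, and let $H$ be the pull-back of a hyperplane. There are disjoint sections $D$ and $\Xi$, with normal bundles $\OO(-k)$ and $\OO(k)$. The divisor $\Xi\sim D+kH$ is base point free, and
\[
K_Y\sim-D-\Xi-kH\sim-2\Xi .
\]
A general member of $|4\Xi|$ is smooth and disjoint from $D$. Let $\pi:X\to Y$ be the double cover branched along it, and $\iota$ its involution. Then $\omega_X\simeq\OO_X$ and $\pi_*\OO_X=\OO_Y\oplus\omega_Y$. As $Y$ is rational, $X$ is Calabi--Yau and $\iota^*\Omega=-\Omega$. The fixed locus of $\iota$ is the ramification divisor.

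The preimage of $D$ consists of two disjoint copies $D_\pm$. Let $l_+\subset D_+$ be a line and $l_-=\iota(l_+)$. Define $s\in H^{k-1}(X,T_X)$ by
\[
s\ct\Omega=[l_+]-[l_-].
\]
This class is $\iota$-invariant. Its square lies in $H^{2k-2}(X,\wedge^2T_X)$, which vanishes because $2k-2>k$. For $E=\OO_{D_+}$ we have $\delta(E)=(l_+-l_-)\cdot D_+=-k$. In particular $s\neq0$, so $s$ generates a subalgebra $\U\simeq\mathbb S_k$. Finally,
\[
\dim\Hom^\bullet(E,E)\leq\dim H^\bullet(\PP^{k-1},\OO)+\dim H^\bullet(\PP^{k-1},\OO(-k))=2 .\qedhere
\]
\end{proof}

We assemble the blocks by the Borcea--Voisin construction, in the iterated form due to Cynk and Hulek \cite{CH07}.

\begin{lem}\label{mckay}
Let $(X_i,\iota_i)$, $1\leq i\leq r$, be Calabi--Yau varieties with involutions. Assume that each $\iota_i$ changes the sign of the volume form and that its fixed locus is empty or a smooth divisor. Let $G\subset(\ZZ/2)^r$ be the subgroup of elements of even weight, acting on $M=\prod X_i$. Then $\DB(\mathrm{Coh}^G(M))\simeq\DB(X)$ for a Calabi--Yau variety $X$ with $\dim X=\dim M$.
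\end{lem}

\begin{proof}
We use induction on $r$, taking $X=X_1$ when $r=1$. For $r\geq2$, let $g=\iota_1\iota_2\in G$. Its fixed locus in $X_1\times X_2$ is empty or smooth of codimension two. Blow it up, and let $X_{12}$ be the quotient by $g$. This is a smooth projective crepant resolution of $(X_1\times X_2)/g$. Quotient singularities are rational, so
\[
H^\bullet(\OO_{X_{12}})=\bigl(H^\bullet(\OO_{X_1})\otimes H^\bullet(\OO_{X_2})\bigr)^g,
\]
and $X_{12}$ is Calabi--Yau.

The involution $\iota_1$ induces an involution $\iota_{12}$ of $X_{12}$ which changes the sign of the volume form. It is a reflection at each of its fixed points. Away from the exceptional divisor, it is locally $\iota_1$ or $\iota_2$. Along that divisor, let $x$ and $y$ be the anti-invariant local coordinates of $\iota_1$ and $\iota_2$. Then $\iota_{12}$ acts on the charts $(x^2,y/x)$ and $(y^2,x/y)$ by changing the sign of the second coordinate.

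Put $M'=X_{12}\times X_3\times\cdots\times X_r$. The group $G'=G/\langle g\rangle$ acts on $M'$ as the even subgroup for $\iota_{12},\iota_3,\dots,\iota_r$. Let $p:\widetilde M\to M$ be the blow-up of the fixed locus of $g$, and $q:\widetilde M\to M'$ the quotient map. By the McKay correspondence \cite[Theorem 1.1]{BKR01},
\[
p_*q^*:\DB(M')\longrightarrow\DB(\mathrm{Coh}^{\langle g\rangle}(M))
\]
is an equivalence. The maps $p$ and $q$ are $G$-equivariant. So this functor and its right adjoint lift to adjoint functors between $\DB(\mathrm{Coh}^{G'}(M'))$ and $\DB(\mathrm{Coh}^G(M))$. Their unit and counit are isomorphisms, since this can be checked after forgetting linearizations. We conclude by the induction hypothesis for $M'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the decomposition theorem \cite{Bea83}, $V$ is a product of hyper-K\"ahler varieties of dimensions $2m_i$ and of strict Calabi--Yau varieties of dimensions $k_j\geq3$. Thus
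\[
H^\bullet(V,\OO_V)\simeq\bigotimes_i\CC[t_i]/(t_i^{m_i+1})\otimes\bigotimes_j\mathbb S_{k_j}.
\]
Propositions \ref{enriques} and \ref{double} give a block for each tensor factor. Their product $M$ has dimension $n$ and a marking $(\U,E)$ with $\U\simeq H^\bullet(V,\OO_V)$.

Let $G$ be the even subgroup of the group generated by the involutions of the blocks. It fixes the volume form of $M$ and every element of $\U$. A non-trivial element of $G$ acts by the involution on at least one factor, so it moves the support of $E$ off itself. By Lemma \ref{mckay}, $\DB(\mathrm{Coh}^G(M))\simeq\DB(X)$ for a Calabi--Yau $n$-fold $X$. Proposition \ref{criterion} now gives the embedding.

If $V$ is hyper-K\"ahler, there is a single block and $G$ is trivial. Then $X$ is the variety of Proposition \ref{enriques}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
The first assertion is the last part of Theorem \ref{main}. For the second, let $X$ be the strict Calabi--Yau fourfold of Proposition \ref{enriques} with $m=2$. It has a marking with algebra $\CC[t]/(t^3)$, and also the marking $(H^\bullet(X,\OO_X),\OO_X)$. On $X^k$, use the first marking on $j$ factors and the second on the others. Proposition \ref{criterion}, with $G$ trivial, gives a homological unit of dimension $3^j2^{k-j}$ for each $0\leq j\leq k$.
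\end{proof}

In \cite{Abu17}, independence is reduced to finding, for each of two embeddings, a unitary object whose rank for the other is non-zero. In the first part of Corollary \ref{maincor} this fails as badly as it can. An object of non-zero rank in $\DB(Z)$ has a non-zero endomorphism of degree two. So \emph{every} unitary object for the tautological embedding of $\DB(X)$ has rank zero in $\DB(Z)$.

\section{Splitting without a condition on the rank}

We now prove Theorem \ref{positive}. The natural transformation in the first assertion is assembled from the connecting maps of Auslander--Reiten triangles. Transformations of this kind were studied by Linckelmann \cite{Lin09} and by Krause and Ye \cite{KY11}. For the other two assertions we conjugate the Hochschild action by the exponential of a complex divisor class, a device also used in \cite{Abu26b}.

\begin{proof}[Proof of Theorem \ref{positive}]
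1. The category $\T$ has finite-dimensional Hom spaces and is Krull--Schmidt. Its quotient by the radical is a direct sum of copies of the category of finite-dimensional vector spaces, one for each isomorphism class of indecomposable objects. Adding up the components gives a linear functor $\mu$ from $\T$ to vector spaces. It kills all morphisms between non-isomorphic indecomposables, and $\dim\mu(F)$ is the number of indecomposable summands of $F$.

Serre duality gives an isomorphism $\Hom(F,F'[n])\simeq\Hom(F',F)^*$, functorial in $F$ and $F'$. Let $s_F:F\to F[n]$ correspond to the linear form $f\mapsto\operatorname{tr}\mu(f)$ on $\Hom(F,F)$. This form takes the value $\dim\mu(F)$ on the identity, so $s_F\neq0$ whenever $F\neq0$.

Let $f:F\to F'$. The morphisms $f[n]\circ s_F$ and $s_{F'}\circ f$ correspond to the linear forms
\[
g\mapsto\operatorname{tr}\mu(gf)\qquad\text{and}\qquad g\mapsto\operatorname{tr}\mu(fg)
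\]
on $\Hom(F',F)$. These are equal, which proves naturality. They are zero if $\mu(f)=0$.

By naturality, $s_F$ is the direct sum of the maps $s_{F_i}:F_i\to F_i[n]$ over the indecomposable summands $F_i$ of $F$. A non-zero bounded complex is not isomorphic to its shift by $n\geq1$, so $\mu(s_F)=0$. Taking $f=s_F$ above gives $s_F[n]\circ s_F=0$. Hence $s\mapsto s_F$ is a natural action of $\mathbb S_n$, faithful on all non-zero objects.

\bigskip

2. Let $n=\dim X$ and $\U_0=\bigoplus_pH^0(X,\wedge^pT_X)\subset\HT^\bullet(X)$. Choose a Ricci-flat K\"ahler metric and a point $x$. By Bochner's principle \cite{Bea83}, $\U_0$ and $H^\bullet(X,\OO_X)$ are the algebras of holonomy invariants in $\wedge^\bullet T_x$ and $\wedge^\bullet\overline{T_x^*}$. The metric identifies these two algebras, so $\U_0\simeq H^\bullet(X,\OO_X)$. The closure of the holonomy group is a compact subgroup of $SU(n)$. Averaging over it shows that $\U_0$ is a Poincar\'e algebra of degree $n$. Its top class $s_0$ trivializes $\wedge^nT_X$. So for $w\in\bigoplus_pH^{p,p}(X)$, we have $s_0\ct w\neq0$ if and only if $\int_Xw\neq0$.

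Contraction with a volume form is injective, so we may regard $\HT^\bullet(X)$ as an algebra of operators on $H^\bullet(X,\CC)$. Let $B\in\mathrm{NS}(X)\otimes\CC$. By the Leibniz rule, the commutator of an element of $H^q(X,\wedge^pT_X)$ with cup product by $B$ is an element of $H^{q+1}(X,\wedge^{p-1}T_X)$. Conjugation by $e^B$ is therefore a graded automorphism of $\HT^\bullet(X)$. It follows that
\[
\U_B=e^{-B}\,\U_0\,e^{B}
\]
is a Poincar\'e subalgebra isomorphic to $H^\bullet(X,\OO_X)$, with top class $e^{-B}s_0e^B$. By Lemma \ref{faithful}, it acts faithfully on $F$ as soon as
\[
P_F(B)=\int_Xe^B\cup v(F)
\]
is non-zero.

The classes $v(F)$ are rational, so the $P_F$ form a countable set of polynomials on $\mathrm{NS}(X)\otimes\CC$. Fix $B$ outside the zero loci of all those which are not identically zero. Let $F$ be a non-zero sheaf with support of dimension $d$, and $h$ an ample class. The coefficient of $z^d$ in $P_F(zh)$ is positive, since it is $1/d!$ times the $h$-degree of the fundamental cycle of $F$. Hence $P_F(B)\neq0$, and $\U_B$ acts faithfully on $F$.

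\bigskip

3. When $\dim X\leq3$, the hypothesis holds by the Lefschetz $(1,1)$ theorem and the hard Lefschetz theorem. In general, it says that the Chern characters of line bundles span the space of Hodge classes, on which the Poincar\'e pairing is non-degenerate. So $P_F$ is not identically zero whenever $v(F)\neq0$. With $B$ as above, $\U_B$ acts faithfully on all such objects $F$.

By Orlov's theorem \cite{Orl97}, the embedding is a Fourier--Mukai functor. Let $K$ be the restriction of its kernel to $X\times\{z\}$, for a point $z\in Z$. The rank of the image of $F$ is
\[
\chi(X,K\otimes F)=\int_Xv(K)\cup v(F).
\]
An object of non-zero rank thus has $v(F)\neq0$, and $\U_B$ acts faithfully on it. The rank is not identically zero, so $v(K)\sqrt{\mathrm{td}(X)}$ is a non-zero Hodge class. It pairs non-trivially with $\mathrm{ch}(L)$ for some line bundle $L$, and this $L$ has non-zero rank in $\DB(Z)$. The injection $\U_B\to\Hom^\bullet(L,L)=H^\bullet(X,\OO_X)$ is bijective, since both sides have the same dimension. Therefore $\U_B\simeq H^\bullet(X,\OO_X)$ is the homological unit.
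\end{proof}

The two theorems together show where the dependence on the embedding comes from. In Corollary \ref{maincor}(1), the rank function is given by an algebraic class orthogonal to all products of divisors. Proposition \ref{ranks} shows that admissible embeddings place no restriction on this class. An argument for the invariance of $H^\bullet(X,\OO_X)$ under equivalences must therefore use more than admissibility and the existence of unitary objects, even in degree two.

\end{document}
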